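\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{specialtheorem}{Theorem}
\newtheorem{specialcorollary}[specialtheorem]{Corollary}
\renewcommand{\thespecialtheorem}{\Alph{specialtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Mixing on the ergodic components of frame flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the frame flow of a closed negatively curved manifold of dimension $n\neq 6,7$ is Bernoulli on each of its ergodic components, over every H\"older equilibrium state of the geodesic flow. No pinching, accessibility or ergodicity is assumed. The same holds for every metric connection of rank $r\le n$, with the possible exceptions $r=n=6$ and $r=n=7$, and it fails in rank $n+1$ in every dimension. The proof turns an eigenfunction into an odd map from a tangent sphere to an adjoint orbit, and determines when such maps exist.
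\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A compact group extension of a mixing Anosov flow can fail to mix in two ways. It can have a first integral, or it can have a factor that is a rotation of the circle. The first failure disappears on passing to an ergodic component. The second does not: it reflects a resonance between the length of an orbit and the angle through which the fiber turns along it.

Results on the mixing of frame flows exclude both failures by hypothesis. Siddiqi \cite{Si} assumes local accessibility, together with $C^1$ strong foliations, to prove exponential mixing. Ceki\'c and Lefeuvre \cite{CL24} prove rapid mixing for ergodic frame flows; see also \cite{PZ}. Wu \cite{Wu} has recently shown that an ergodic frame flow in negative curvature mixes exponentially for all H\"older equilibrium states.

Ergodicity itself fails on K\"ahler manifolds of dimension at least four. Brin \cite{Br82} conjectured that it holds whenever the holonomy group is $\mathrm{SO}(n)$. This is known in odd dimensions other than $7$, by Brin and Gromov \cite{BG}, and under strict quarter-pinching, by Zhang and Zhang \cite{ZZ} following \cite{CLMS}. It is open in general.

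We ask what can be said with no hypothesis on the ergodic components. If the structure group of a component is semisimple, there is no room for a resonance \cite{Le}. The issue is that this group is unknown and may have central circles. We show that these circles cannot resonate with time, and we find the optimal range of ranks in which this is so.

\begin{specialtheorem}\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$ whose geodesic flow is Anosov, and let $\nu$ be the equilibrium state of a H\"older potential. Let $E\to M$ be a Euclidean vector bundle of rank $r$ with a smooth metric connection. If
\[
r\le n\qquad\text{and}\qquad (n,r)\neq(6,6),\,(7,7),
\]
then the frame flow of $E$ is Bernoulli on every ergodic component of the Haar lift of $\nu$.

The bound on $r$ is sharp. On every such $M$ there is a metric connection of rank $n+1$ for which no ergodic component is weakly mixing.
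\end{specialtheorem}

The closest result for general connections is that of Ceki\'c and Lefeuvre \cite{CL25}. In negative curvature they obtain ergodicity from full holonomy when $r\le\sqrt n$, using polynomial maps between spheres. Theorem \ref{main} concerns the complementary question. Its range includes the tangent bundle, which lies exactly at the threshold.

As in \cite{BG}, our obstruction lives on a single tangent sphere. The topology of that sphere does not exclude central circles, as the K\"ahler examples show. What distinguishes a resonant circle is that its speed of rotation changes sign when the geodesic is reversed. This leads to the following statement, which is our main topological input.

\begin{specialtheorem}\label{odd}
Let $n\ge2$ and $r\le n$. There is a continuous map $Z\colon S^{n-1}\to\so(r)\setminus\{0\}$ of constant spectrum with $Z(-v)=-Z(v)$ if and only if $r=n\in\{3,6,7\}$.
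\end{specialtheorem}

The exceptions come from the cross products on $\R^3$ and $\R^7$ and from the $\mathrm{SU}(3)$-structure on $\R^6$. Maps of the form $Z(v)=\tau(v,\cdot,\cdot)$, with $\tau$ a $3$-form, were classified by Barberis, Moroianu and Semmelmann \cite{BMS}, who found these same examples. The parity of flow-invariant sections was used in \cite{CLMS,ZZ}, where it enters estimates that require pinching. The new step here is to construct a nonzero odd invariant section of $\so(E)$ from an arbitrary eigenfunction. After that step no curvature estimate is needed.

For the Levi-Civita connection we obtain the following. It is new in even dimensions, where ergodicity can fail.

\begin{specialcorollary}\label{frames}
The frame flow of a closed connected negatively curved manifold of dimension $n\neq6,7$ is Bernoulli on each of its ergodic components, over every H\"older equilibrium state. In particular it is mixing of all orders on each component.
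\end{specialcorollary}

The same obstruction has a quantitative consequence. The criterion for rapid mixing in \cite{CL24} asks that the central curvatures of a component be independent of one another and of the differential of the contact form. The second requirement turns out to follow from the first. Flat directions are defined in \S\ref{rapidsec}; a component with semisimple structure group has none.

\begin{specialtheorem}\label{rapid}
In the setting of the first part of Theorem \ref{main}, let $n\ge4$ and let $\nu$ be the Liouville measure. On every ergodic component with no flat direction, correlations of smooth functions decay faster than every power of $t$.
\end{specialtheorem}

These results fall short of a complete answer in three respects. We do not prove Brin's conjecture. We obtain no exponential rate on the components of a non-ergodic frame flow. And the tangent bundle in dimensions $6$ and $7$ remains open without pinching, since Theorem \ref{odd} gives no obstruction there.

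\section{Preliminaries}

Throughout, $M$, $E$ and $\nu$ are as in Theorem \ref{main}, with no restriction on $r$ until \S\ref{oddsec}. We write $\pi\colon SM\to M$ for the unit tangent bundle and $g_t$ for the geodesic flow.

\subsection{Dynamical preliminaries}

Let $P\to SM$ be the bundle whose fiber over $v$ consists of the linear isometries $p\colon\R^r\to E_{\pi v}$. It is a principal bundle with group $G=\mathrm O(r)$. Parallel transport along geodesics defines the \emph{frame flow} $f_t$ on $P$, which covers $g_t$ and commutes with $G$. On any principal subbundle of $P$, the \emph{Haar lift} of $\nu$ is the measure that projects to $\nu$ and is Haar measure on the fibers.

\begin{definition}
A \emph{component} is a measurable $f_t$-invariant principal subbundle $Q\subset P$, with closed structure group $H\le G$, on which the Haar lift of $\nu$ is ergodic.
\end{definition}

The ergodic decomposition of a compact group extension consists of the translates of one such subbundle \cite{Zi}. When $E=TM$, the classical frame flow is the restriction of $f_t$ to the subbundle of frames whose first vector is $v$. Its ergodic components are therefore components in this sense too.

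Since $g_t$ is a contact Anosov flow, it is topologically mixing. In particular, its continuous eigenfunctions are constant. The measure $\nu$ has full support and local product structure \cite{BR,Lp}. We also use two classical theorems.

\begin{theorem}[Ratner \cite{Ra}]\label{ratner}
The flow $(g_t,\nu)$ is Bernoulli.
\end{theorem}

\begin{theorem}[Rudolph \cite{Ru}]\label{rudolph}
A weakly mixing compact group extension of a Bernoulli automorphism is Bernoulli.
\end{theorem}

\subsection{Associated bundles}

A finite-dimensional unitary representation $\rho$ of $G$ on $V$ determines a Hermitian bundle $\mathcal V=P\times_\rho V$ over $SM$. It is pulled back from $M$, so that $\mathcal V_{-v}=\mathcal V_v$. An element $b\in\mathrm O(E_{\pi v})$ acts on $\mathcal V_v$ by an operator $\rho(b)$, and an element $Y\in\so(E_{\pi v})$ acts by an operator $\rho_*(Y)$. Let $T_t(v)\colon\mathcal V_v\to\mathcal V_{g_tv}$ denote parallel transport.

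The orbit of $-v$ for time $-t$ projects to the same path in $M$ as the orbit of $v$ for time $t$. Hence
\begin{equation}\label{reversal}
-g_tv=g_{-t}(-v)\qquad\text{and}\qquad T_t(v)=T_{-t}(-v).
\end{equation}

\begin{definition}
An \emph{eigensection} of $\mathcal V$ with frequency $\lambda\in\R$ is a section $\varphi$ such that
\begin{equation}\label{eigen}
\varphi(g_tv)=e^{i\lambda t}\,T_t(v)\varphi(v).
\end{equation}
A section $Z$ of $\pi^*\so(E)$ is \emph{invariant} if it is parallel along every orbit of $g_t$, and \emph{odd} if $Z(-v)=-Z(v)$.
\end{definition}

A continuous invariant section of $\pi^*\so(E)$ has constant spectrum, because $g_t$ has a dense orbit.

\subsection{Vector bundles on projective space}

Let $L$ be the tautological line bundle on $\RP^{n-1}$ and put $x=w_1(L)$. Then $H^*(\RP^{n-1};\mathbb F_2)=\mathbb F_2[x]/(x^n)$.

\begin{theorem}[Adams {\cite[Theorem 7.4]{Ad}}]\label{adams}
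The group $\widetilde{KO}(\RP^{n-1})$ is cyclic and generated by $L-1$. Its order is $2^{s}$, where $s$ is the number of integers $0<j\le n-1$ congruent to $0,1,2$ or $4$ modulo $8$.
\end{theorem}

We write this order as $2N$. Thus
\begin{equation}\label{table}
\begin{array}{c|ccccc}
n&2&3,4&5,6,7,8&9&\ge10\\\hline
N&1&2&4&8&\ge n
\end{array}
\end{equation}
and $2N\ge n$ in every case.

\section{From eigenfunctions to odd invariant sections}

We first pass from a measurable eigenfunction on a component to a continuous object defined on all of $SM$. This step is a standard Liv\v sic-type argument; compare \cite{PP}.

\begin{lemma}\label{livsic}
Suppose that $f_t$ has a nonzero $L^2$ eigenfunction with frequency $\lambda$ on some component. Then, for some irreducible $\rho$, the bundle $\mathcal V$ has a nonzero continuous eigensection with frequency $\lambda$.
\end{lemma}

\begin{proof}
Let $Q$ be the component and $H$ its structure group, and let $F\circ f_t=e^{i\lambda t}F$. By ergodicity, $|F|$ is constant and the eigenspace is a line. The group $H$ preserves this line, so $F(ph)=\chi(h)^{-1}F(p)$ for a continuous character $\chi$ of $H$. By Frobenius reciprocity there are an irreducible representation $\rho$ of $G$ and a unit vector $w\in V$ with $\rho(h)w=\chi(h)w$ for all $h\in H$. The formula
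\[
\varphi(v)=[p,F(p)w],\qquad p\in Q_v,
\]
then defines a measurable section of $\mathcal V$ of constant nonzero norm. After a change on a null set, it satisfies \eqref{eigen} for all $t$ on an invariant set of full measure.

For nearby $v,v'\in SM$, let $I_{v,v'}\colon\mathcal V_v\to\mathcal V_{v'}$ be parallel transport along the short geodesic from $\pi v$ to $\pi v'$. If $v'$ lies on the local strong stable manifold of $v$, the limit
\[
\Theta^s_{v,v'}=\lim_{t\to\infty}T_t(v')^{-1}\,I_{g_tv,\,g_tv'}\,T_t(v)
\]
converges uniformly and exponentially fast, since parallel transport is smooth and unitary. It is therefore continuous in $(v,v')$. Define $\Theta^u$ in the same way, with $t\to-\infty$.

By Lusin's theorem, $\varphi$ is continuous on a compact set $K$ with $\nu(K)>1/2$. Call $v$ \emph{good} if \eqref{eigen} holds along its orbit and the orbit visits $K$ with frequency $\nu(K)$ in both time directions. The good points form an invariant set of full measure. Two good points $v,v'$ on one local strong stable manifold have common visiting times $t_j\to\infty$. At these times, \eqref{eigen} gives
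\[
\left|\varphi(v')-T_{t_j}(v')^{-1}I_{g_{t_j}v,\,g_{t_j}v'}T_{t_j}(v)\varphi(v)\right|
=\left|\varphi(g_{t_j}v')-I_{g_{t_j}v,\,g_{t_j}v'}\varphi(g_{t_j}v)\right|\longrightarrow0.
\]
So $\varphi(v')=\Theta^s_{v,v'}\varphi(v)$. The same holds for good points on a local strong unstable manifold.

Choose a good point $v_0$ such that almost every point of its local strong unstable manifold is good. Almost every $v_0$ has this property. Every point near $v_0$ can be written uniquely and continuously as $g_tv_2$, with $t$ small, $v_2\in W^{ss}_{\rm loc}(v_1)$ and $v_1\in W^{su}_{\rm loc}(v_0)$. By the local product structure of $\nu$, both $v_1$ and $v_2$ are good for almost every such point. Hence $\varphi$ agrees almost everywhere near $v_0$ with the continuous section
\[
g_tv_2\longmapsto e^{i\lambda t}\,T_t(v_2)\,\Theta^s_{v_1,v_2}\Theta^u_{v_0,v_1}\varphi(v_0).
\]
These neighborhoods have uniform size, so they cover $SM$. As $\nu$ has full support, the local sections agree on overlaps. They form a continuous section, which satisfies \eqref{eigen} everywhere.
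\end{proof}

The next proposition is the heart of the argument. Its proof uses nothing about $g_t$ beyond topological mixing and \eqref{reversal}.

\begin{proposition}\label{section}
Suppose that $\mathcal V$ has a nonzero continuous eigensection with nonzero frequency. Then $\pi^*\so(E)$ has a continuous odd invariant section $Z$ that vanishes nowhere.

Moreover, for each $v_0\in SM$ there is $Y\in\so(E_{\pi v_0})$, commuting with $Z(v_0)$, such that
\begin{equation}\label{generator}
\rho_*(Y)\varphi(v_0)=i\lambda\,\varphi(v_0)
\end{equation}
for every $\lambda$ and every continuous eigensection $\varphi$ of $\mathcal V$ with frequency $\lambda$.
\end{proposition}

\begin{proof}
Let $\mathcal K_\lambda$ be the space of continuous eigensections with frequency $\lambda$. If $\varphi\in\mathcal K_\lambda$ and $\psi\in\mathcal K_{\lambda'}$, then $\langle\varphi,\psi\rangle$ is a continuous eigenfunction of $g_t$ with frequency $\lambda-\lambda'$. It is therefore constant, and it is zero unless $\lambda=\lambda'$. So $\mathcal K=\bigoplus_\lambda\mathcal K_\lambda$ is finite-dimensional. Evaluation at any $v$ embeds it in $\mathcal V_v$, and the images $\mathcal K_\lambda(v)$ are pairwise orthogonal.

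Define a skew-Hermitian operator $D(v)$ on $\mathcal V_v$ by
\[
D(v)=i\lambda\ \text{ on }\mathcal K_\lambda(v),\qquad D(v)=0\ \text{ on }\mathcal K(v)^\perp .
\]
It depends continuously on $v$, and $T_t(v)D(v)=D(g_tv)T_t(v)$. If $\varphi\in\mathcal K_\lambda$, then \eqref{reversal} gives
\[
\varphi(-g_tv)=e^{-i\lambda t}\,T_t(v)\varphi(-v).
\]
Thus $v\mapsto\varphi(-v)$ lies in $\mathcal K_{-\lambda}$. It follows that $\mathcal K_\lambda(-v)=\mathcal K_{-\lambda}(v)$, and so $D(-v)=-D(v)$.

We now project $D$ back to the Lie algebra. Using the trace inner product on $\so(E_{\pi v})$, define $Z(v)$ by
\begin{equation}\label{defZ}
\langle Z(v),Y\rangle=\operatorname{Re}\tr\big(D(v)^*\rho_*(Y)\big)\qquad\text{for all }Y\in\so(E_{\pi v}).
\end{equation}
Then $Z$ is continuous, odd and invariant. It remains to find $Y$ satisfying \eqref{generator}. Indeed, for such a $Y$, \eqref{defZ} gives
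\[
\langle Z(v_0),Y\rangle=\sum_\lambda\lambda^2\dim\mathcal K_\lambda>0 .
\]

Let $\mathbb T$ be the closure of $\{e^{tD(v_0)}\mid t\in\R\}$ in the unitary group of $\mathcal K(v_0)$. It is a torus, and its Lie algebra contains the restriction of $D(v_0)$. Let $B\le\mathrm O(E_{\pi v_0})$ consist of the $b$ that commute with $Z(v_0)$ and for which $\rho(b)$ preserves $\mathcal K(v_0)$ and acts there as an element of $\mathbb T$. This is a closed subgroup.

We claim that the homomorphism $B\to\mathbb T$ is onto. Given $\tau\in\mathbb T$, choose $t_j\to\infty$ with $e^{-t_jD(v_0)}\to\tau$ on $\mathcal K(v_0)$. By topological mixing there are $v_j\to v_0$ with $g_{t_j}v_j\to v_0$. After passing to a subsequence, parallel transport in $E$ along the orbit from $v_j$ to $g_{t_j}v_j$ converges to some $b\in\mathrm O(E_{\pi v_0})$. Since $Z$ is continuous and invariant, $b$ commutes with $Z(v_0)$. For $\varphi\in\mathcal K_\lambda$ we have
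\[
\rho(b)\varphi(v_0)=\lim_j T_{t_j}(v_j)\varphi(v_j)=\lim_j e^{-i\lambda t_j}\varphi(g_{t_j}v_j)=\tau\varphi(v_0).
\]
This proves the claim.

A surjective homomorphism of compact Lie groups is surjective on Lie algebras. So some $Y$ in the Lie algebra of $B$ acts on $\mathcal K(v_0)$ as $D(v_0)$, which is \eqref{generator}.
\end{proof}

\section{Odd maps of constant spectrum}\label{oddsec}

In this section we prove Theorem \ref{odd}. For $r=n=3$ or $7$, the map $Z(v)=v\times(\cdot)$ has the required properties. For $r=n=6$, take $Z(v)=\operatorname{Re}\Omega(v,\cdot,\cdot)$, where $\Omega$ is the complex volume form on $\mathbb C^3$. Its spectrum is constant because $\mathrm{SU}(3)$ is transitive on $S^5$.

Conversely, let $Z$ be as in the theorem. Choose $c>0$ such that $-c^2$ is an eigenvalue of $Z^2$, and write $2p$ for its multiplicity. Characteristic classes reduce the possibilities to a short list.

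\begin{lemma}\label{list}
We have $r=n$, and $(n,p)$ is one of
\[
(2,1),\quad(3,1),\quad(4,2),\quad(6,2),\quad(7,3),\quad(8,4).
\]
\end{lemma}

\begin{proof}
Since $Z^2$ is even, the spaces $\ker(Z(v)^2+c^2)$ form a subbundle $W$ of rank $2p$ of the trivial bundle $\RP^{n-1}\times\R^r$. Since $Z$ is odd, the formula $w\mapsto Z(v)w\otimes v$ is a well-defined isomorphism $W\to W\otimes L$.

By Theorem \ref{adams}, $[W]=2p+k(L-1)$ for some $k$ defined modulo $2N$. As $L^2=1$, we have
\[
[W\otimes L]=2p+(2p-k)(L-1).
\]
Hence $2(k-p)\equiv0\pmod{2N}$, and the total Stiefel--Whitney class $w(W)$ is either $(1+x)^p$ or $(1+x)^{N+p}$. We also have
\begin{equation}\label{whitney}
w(W)\,w(W^\perp)=1\quad\text{in }\mathbb F_2[x]/(x^n),\qquad \deg w(W^\perp)\le r-2p .
\end{equation}

Suppose that $w(W)=(1+x)^p$. The product in \eqref{whitney} then has degree at most $r-p<n$, so the identity holds in $\mathbb F_2[x]$ itself. This is impossible, because $p\ge1$.

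So $w(W)=(1+x)^{N+p}=(1+x^N)(1+x)^p$, and this differs from $(1+x)^p$. In particular $N<n$. Since $2N\ge n$, we have $(1+x)^{2N}=1$ and $p\le N$. Therefore $w(W^\perp)=(1+x)^{N-p}$. This class has degree exactly $N-p$, so \eqref{whitney} gives
\[
N+p\le r\le n .
\]
If $N+p<n$, then $w_{N+p}(W)\ne0$. This forces $N+p\le2p$, and so $2N\le N+p<n$, a contradiction. Hence $N+p=r=n$.

By \eqref{table}, the pairs satisfying this equation are those listed, together with $(5,1)$ and $(9,1)$. In these last two cases $w(W)=(1+x)^n$ has a nonzero term in degree $n-1$, while $W$ has rank $2$. So they do not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
It remains to exclude $n=2,4,8$. In these cases $2p=r$, so $J=Z/c$ is an odd map from $S^{n-1}$ to the space of orthogonal complex structures on $\R^n$. Its image lies in one connected component of that space.

For $n=2$ the components are points, so $J$ cannot be odd.

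For $n=4$ each component is a round $2$-sphere in $\Lambda^\pm\R^4$, on which $J\mapsto-J$ is the antipodal map. By the Borsuk--Ulam theorem there is no odd map $S^3\to S^2$.

For $n=8$, identify a Cartan subalgebra of $\so(8)$ with $\R^4$ in the usual way. The two components are the adjoint orbits of $(1,1,1,\pm1)$. By triality, an automorphism $\sigma$ of $\so(8)$ carries the component containing the image of $J$ to the orbit of $(2,0,0,0)$. Since $\sigma$ is linear, $\sigma\circ J$ is again an odd map of constant nonzero spectrum. It has $(n,p)=(8,1)$, which contradicts Lemma \ref{list}.
\end{proof}

\section{Mixing on components}

\subsection{The Bernoulli property}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that some component has a nonzero eigenfunction with frequency $\lambda\ne0$. Lemma \ref{livsic} gives an irreducible $\rho$ and a nonzero continuous eigensection $\varphi$ with frequency $\lambda$. Proposition \ref{section} then gives a nowhere vanishing odd invariant section $Z$. Its restriction to a tangent sphere $S_xM$ is an odd map to $\so(E_x)$ of constant nonzero spectrum. By Theorem \ref{odd} and our hypothesis, $r=n=3$.

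In this last case we use \eqref{generator}. The centralizer of $Z(v_0)$ in $\so(3)$ is the line that it spans, so $Y$ is a multiple of $Z(v_0)$. Hence $\rho_*(Z(v_0))\varphi(v_0)=im\,\varphi(v_0)$ for some real $m\ne0$. The function $|\rho_*(Z)\varphi-im\varphi|$ is continuous and $g_t$-invariant, so it vanishes identically.

The weights of an irreducible representation of $\mathrm O(3)$ are simple. The spaces $\ker(\rho_*(Z)-im)$ therefore form a line bundle over $S_xM$. It is the pullback under $Z$ of a homogeneous line bundle of nonzero weight on an adjoint orbit $S^2\subset\so(E_x)$. That homogeneous bundle has nonzero Chern class, and the odd map $Z\colon S_xM\to S^2$ has odd degree. So the pullback is nontrivial. But $\varphi$ has constant nonzero norm and trivializes it, a contradiction.

Thus $f_t$ is weakly mixing on every component $Q$. For $t\neq0$, the map $f_t|_Q$ is then a weakly mixing compact group extension of $(g_t,\nu)$. By Theorems \ref{ratner} and \ref{rudolph}, it is Bernoulli.

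To see that the bound is sharp, take $E=TM\oplus\R$ with the metric connection
\[
\nabla'_w(Y,a)=\big(\nabla_wY+aw,\ da(w)-\langle w,Y\rangle\big),
\]
which describes rolling $M$ on the unit sphere. Along a unit speed geodesic with velocity $v$, we have $\nabla'_v(v,0)=(0,-1)$ and $\nabla'_v(0,1)=(v,0)$. So $\varphi(v)=(v,0)+i(0,1)$ satisfies $\nabla'_v\varphi=i\varphi$. The function
\[
P\to\mathbb C^{n+1},\qquad p\longmapsto p^{-1}\varphi(v)\quad(p\in P_v),
\]
therefore has constant norm $\sqrt2$ and is multiplied by $e^{it}$ under $f_t$. On each component, one of its coordinates is a nonzero eigenfunction with frequency $1$.
\end{proof}

Corollary \ref{frames} is the case $E=TM$, since geodesic flows in negative curvature are Anosov.

\subsection{Rapid mixing}\label{rapidsec}

Now let $\nu$ be the Liouville measure, $\alpha$ the contact form and $X$ the generator of $g_t$. Every component agrees almost everywhere with a smooth closed subbundle $Q$ \cite{Br75,Le}. Let $H^0$ be the identity component of its structure group $H$, and let $\mathfrak z$ be the center of the Lie algebra of $H$. Then $Q$ is a principal $H^0$-bundle over $\Sigma=Q/H^0$, which is a connected finite cover of $SM$. We lift $\alpha$ and $X$ to $\Sigma$.

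The flow direction and the strong stable and unstable bundles of $f_t$ span the horizontal space of a continuous connection $\omega_{\rm dyn}$ on $Q$. Write $\pr\colon\so(r)\to\mathfrak z$ for the orthogonal projection. The distributional form $\mathcal F=d(\pr\omega_{\rm dyn})$ descends to $\Sigma$.

\begin{definition}
A \emph{flat direction} of $Q$ is a nonzero $a\in\mathfrak z$ with $\langle a,\mathcal F\rangle=0$.
\end{definition}

We use the following result, stated here for the ergodic extension $Q\to\Sigma$ of a contact Anosov flow.

\begin{theorem}[Ceki\'c--Lefeuvre {\cite[\S1.2.1 and Chapter 4]{CL24}}]\label{cl}
If $d\alpha$ and the components of $\mathcal F$ in a basis of $\mathfrak z$ are linearly independent over $\R$, then correlations of smooth functions on $Q$ decay faster than every power of $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rapid}]
By Theorem \ref{cl}, it suffices to show that a relation $\langle a,\mathcal F\rangle=c\,d\alpha$ forces $c=0$.

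Let $\omega$ be the smooth connection form on $P$ pulled back from $M$. The form $\Omega=d(\pr\omega|_Q)$ descends to $\Sigma$. Both $\omega$ and $\omega_{\rm dyn}$ vanish on the generator of $f_t$. So $\mathcal F=\Omega+d\theta$, where $\theta$ is a continuous $\mathfrak z$-valued $1$-form on $\Sigma$ with $\theta(X)=0$. Define $\kappa\colon\Sigma\to\mathfrak z$ by
\[
\Omega\wedge\alpha\wedge(d\alpha)^{n-2}=\kappa\;\alpha\wedge(d\alpha)^{n-1},
\]
and let $\bar\kappa$ be its mean. Since
\[
\int_\Sigma d\theta\wedge\alpha\wedge(d\alpha)^{n-2}=\int_\Sigma\theta\wedge(d\alpha)^{n-1}=\int_\Sigma\theta(X)\,\alpha\wedge(d\alpha)^{n-1}=0,
\]
we have $c=\langle a,\bar\kappa\rangle$. We will show that $\bar\kappa=0$.

The function $\kappa$ is equivariant under $H$, so $\bar\kappa$ is fixed by $\Ad(H)$. Hence
\[
Z(v)=p\,\bar\kappa\,p^{-1},\qquad p\in Q_v,
\]
is a well-defined continuous section of $\pi^*\so(E)$ of constant spectrum.

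To see that $Z$ is odd, let $\iota\colon P\to P$ keep the frame and replace $v$ by $-v$. It commutes with $G$, preserves $\omega$, and conjugates $f_t$ to $f_{-t}$. The subbundle $\iota(Q)$ therefore has a dense orbit, which lies in some translate $Qb$. Thus $\iota(Q)\subset Qb$ and $H\subset b^{-1}Hb$. As $H$ is a compact Lie group, both inclusions are equalities.

The map $j(p)=\iota(p)b^{-1}$ preserves $Q$ and descends to a measure-preserving diffeomorphism of $\Sigma$. It satisfies $j^*\Omega=\Ad(b)\Omega$ and $j^*\alpha=-\alpha$. Pulling back the equation that defines $\kappa$ gives $\kappa\circ j=-\Ad(b)\kappa$, and so $\Ad(b)\bar\kappa=-\bar\kappa$. It follows that
\[
Z(-v)=p\,b^{-1}\bar\kappa\,b\,p^{-1}=-Z(v).
\]
Since $n\ge4$ and $(n,r)\ne(6,6),(7,7)$, Theorem \ref{odd} gives $Z=0$. Hence $\bar\kappa=0$ and $c=0$.
\end{proof}

\begin{thebibliography}{CLMS}

\bibitem[Ad]{Ad} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

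\bibitem[BMS]{BMS} M. L. Barberis, A. Moroianu and U. Semmelmann, \emph{Generalized vector cross products and Killing forms on negatively curved manifolds}, Geom. Dedicata 205 (2020).

\bibitem[BR]{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem[Br75]{Br75} M. Brin, \emph{The topology of group extensions of Anosov systems}, Math. Notes 18 (1975).

\bibitem[Br82]{Br82} M. Brin, \emph{Ergodic theory of frame flows}, in Ergodic theory and dynamical systems II, Progr. Math. 21, Birkh\"auser, 1982.

\bibitem[BG]{BG} M. Brin and M. Gromov, \emph{On the ergodicity of frame flows}, Invent. Math. 60 (1980), 1--7.

\bibitem[CL24]{CL24} M. Ceki\'c and T. Lefeuvre, \emph{Semiclassical analysis on principal bundles}, arXiv:2405.14846.

\bibitem[CL25]{CL25} M. Ceki\'c and T. Lefeuvre, \emph{Isospectral connections, ergodicity of frame flows, and polynomial maps between spheres}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025).

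\bibitem[CLMS]{CLMS} M. Ceki\'c, T. Lefeuvre, A. Moroianu and U. Semmelmann, \emph{On the ergodicity of the frame flow on even-dimensional manifolds}, Invent. Math. 238 (2024).

\bibitem[Le]{Le} T. Lefeuvre, \emph{Isometric extensions of Anosov flows via microlocal analysis}, Comm. Math. Phys. 399 (2023).

\bibitem[Lp]{Lp} R. Leplaideur, \emph{Local product structure for equilibrium states}, Trans. Amer. Math. Soc. 352 (2000), 1889--1912.

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{The Liv\v sic cocycle equation for compact Lie group extensions of hyperbolic systems}, J. London Math. Soc. 56 (1997), 405--416.

\bibitem[PZ]{PZ} M. Pollicott and D. Zhang, \emph{Rapid mixing for compact group extensions of hyperbolic flows}, arXiv:2405.07356.

\bibitem[Ra]{Ra} M. Ratner, \emph{Anosov flows with Gibbs measures are also Bernoullian}, Israel J. Math. 17 (1974), 380--391.

\bibitem[Ru]{Ru} D. Rudolph, \emph{Classifying the isometric extensions of a Bernoulli shift}, J. Analyse Math. 34 (1978), 36--60.

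\bibitem[Si]{Si} S. Siddiqi, \emph{Decay of correlations for certain isometric extensions of Anosov flows}, arXiv:1908.08550.

\bibitem[Wu]{Wu} W. Wu, \emph{Exponential mixing of frame flows in negative curvature}, arXiv:2612.32366.

\bibitem[ZZ]{ZZ} H. Zhang and S. Zhang, \emph{Pinching and tensorial rigidity for ergodicity of frame flows}, arXiv:2608.09600.

\bibitem[Zi]{Zi} R. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. 20 (1976), 373--409.

\end{thebibliography}
\end{document}
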